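# Vortex Entry into a Toroidal Supersolid with an Accelerating Weak Link

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rotating weak link injects vortices into a superfluid ring once it exceeds a critical speed. Here, we show that a large supersolid ring generically has no such protocol-independent speed. Using two-sound hydrodynamics with a tunneling link, we reduce the stirring problem exactly to one delay equation and prove a sharp criterion for vortex entry in large rings. For a linear ramp followed by a long hold, we obtain the threshold in closed form. For almost all elastic parameters it vanishes logarithmically with the ramp time, whereas in a superfluid it does not depend on the ramp. Even before sound has circled the ring, a sudden start lowers the threshold by a factor that diverges as the inverse square root of the superfluid fraction. Finally, we find the shortest ramp that avoids this reduction, and the lattice strain radiated by each phase slip.

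## I. Introduction

A superfluid ring changes its circulation through phase slips, and a weak link fixes where they occur. Rotating the link drives quantized jumps of the circulation [1] and hysteresis between them [2]. As in an rf SQUID, the jumps set in when the counterflow through the link becomes too large. The rest of the ring acts on the link as a transmission line for sound [3,4], and sound waves can themselves change the winding number [5]. Critical frequencies have recently also been calculated for rings with many rigid barriers [6].

In a dipolar supersolid [7], the density modulation is created by the atoms and is free to move. This gives rise to a second sound mode. The corresponding hydrodynamics [8] has been applied to rings [9] and tested against the Bogoliubov spectrum of the extended Gross-Pitaevskii equation [10]. The rotational states of a supersolid ring without a link were described in Refs. [11,12].

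Nilsson Tengstrand, Stürmer, Ribbing, and Reimann added a rotating weak link [13]. In simulations with a linear ramp followed by a hold, they found swaying droplets, vortex entry, and subsequent melting and recrystallization. They estimated the frequency at which the $s$th vortex enters by the link-free value

$$\Omega_{\rm crit}=\frac{(2s-1)\hbar}{2m\rho_0^2},\tag{1}$$

where $\rho_0$ is the ring radius, and noted that it is only approximate. Equation (1) depends on neither the link, the crystal, nor the ramp.

Here we determine the threshold, including all three dependences, for a large ring with a tunneling link. The link has to accelerate the droplets, and their inertia drives an additional superflow through it. This superflow is absent in a superfluid and in a rigid lattice. In a supersolid it allows vortices to enter far below the static critical frequency, and for abrupt ramps at an arbitrarily small fraction of it. The bulk equations and the transmission-line picture are taken from the works above. Their combination with a pinned crystal, and the resulting thresholds, are to our knowledge new.

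## II. Model and Methods

We set $\hbar=m=1$. The ring has length $\ell=2\pi\rho_0$, line density $n=N/\ell$, and droplet spacing $d$. Its superfluid and normal densities are $n_s=f_sn$ and $n_n=n-n_s$, with $0<f_s<1$. The link moves with speed $v(t)=\rho_0\Omega(t)$, and $x\in(0,\ell)$ is measured from it.

Let $\delta n$ be the density deviation and $u$ the droplet displacement relative to the link. The laboratory velocities are $v_s$ and $v_n=v+\partial_tu$, and the current is $j=n_sv_s+n_nv_n$. The linear hydrodynamic equations are [8,10]

$$\partial_t\delta n=-\partial_xj,\qquad \partial_tv_s=\partial_x\sigma_1,\qquad n_n\partial_t(v_n-v_s)=\partial_x\sigma_2,\tag{2}$$

with $\sigma_1=-\alpha_{nn}\delta n-\alpha_{nu}\partial_xu$ and $\sigma_2=\alpha_{nu}\delta n+\alpha_{uu}\partial_xu$. The coefficients are second derivatives of the ground-state energy density with respect to density and strain [10]. For $W=(j,v_n)^T$, Eq. (2) becomes $\partial_tW=G\,\partial_x\sigma$ and $\partial_t\sigma=K\,\partial_xW$, where

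$$G=\begin{pmatrix}n&1\\1&1/n_n\end{pmatrix},\qquad K=\begin{pmatrix}\alpha_{nn}&-\alpha_{nu}\\-\alpha_{nu}&\alpha_{uu}\end{pmatrix}.$$

The matrix $G$ is positive definite, and so is $K$ for a stable crystal. The eigenvalues $c_\pm^2$ of $GK$ are the squared sound speeds. We assume $\alpha_{nu}\neq n_n\alpha_{nn}$, so that $(GK)_{21}\ne0$ and $c_+>c_->0$.

The link pins the crystal and transmits a Josephson current with critical value $I_c$. At both $x=0$ and $x=\ell$,

$$v_n=v,\qquad j=nv-I_c\sin\varphi,\qquad\text{where}\quad \varphi(t)=\int_0^\ell v_s\,dx.\tag{3}$$

The phase drop across the link is $-\varphi$ modulo $2\pi$. The winding number is therefore the integer nearest to $\varphi/2\pi$, and the first vortex enters when $|\varphi|$ passes $\pi$. The system is at rest for $t\le0$. We characterize the link by

$$v_J=I_c/n_s,\qquad \beta=\ell v_J.$$

Equations (2) and (3) are the leading order for $\rho_0/d\to\infty$ at fixed $\beta$ and $\rho_0^2\Omega$, with time measured in sound transit times $\tau_\pm=\ell/c_\pm$. Velocities and strains are then $O(d/\rho_0)$, so convective, nonlinear, and dispersive bulk terms are of higher order. The phase $\varphi$ is not small, and its nonlinearity is kept in full. We take these equations as our model, and all theorems below refer to it.

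The bulk can be eliminated exactly. Let $\Pi_\pm=\pm(GK-c_\mp^2)/(c_+^2-c_-^2)$ be the spectral projectors of $GK$, and let $e_1=(1,0)^T$. Then $\Pi_\pm W$ obeys the wave equation with speed $c_\pm$. At both ends it takes the value $y_\pm=\Pi_\pm(vGe_1-I_c\sin\varphi\,e_1)$. Hence

$$\Pi_\pm W=\sum_{k\ge0}(-1)^k\Big[y_\pm\Big(t-k\tau_\pm-\frac{x}{c_\pm}\Big)+y_\pm\Big(t-k\tau_\pm-\frac{\ell-x}{c_\pm}\Big)\Big].\tag{4}$$

Integration gives $\partial_t\int_0^\ell\Pi_\pm W\,dx=2c_\pm\mathcal T_\pm y_\pm$, where

$$\mathcal T_\pm y(t)=y(t)+2\sum_{k\ge1}(-1)^ky(t-k\tau_\pm).$$

These sums are finite at every $t$. Next we use $v_s=e_1^TG^{-1}W=(j-n_nv_n)/n_s$ and $G^{-1}\Pi_\pm G=\Pi_\pm^T$. With

$$w_\pm=\pm\frac{n_s\alpha_{nn}-c_\mp^2}{c_+^2-c_-^2},\qquad \chi=\frac{n_n\alpha_{nn}-\alpha_{nu}}{c_+^2-c_-^2},\tag{5}$$

we have $(\Pi_\pm)_{11}=w_\pm\pm\chi$ and $n_n(\Pi_\pm)_{21}=\pm\chi$. It follows that

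$$\dot\varphi=2\sum_\pm c_\pm\mathcal T_\pm\big[(w_\pm\pm\chi)\,v-w_\pm v_J\sin\varphi\big].\tag{6}$$

On each successive interval of length $\tau_+$ this is an ordinary differential equation, so it has a unique solution for bounded $v$.

The weights satisfy $w_++w_-=1$. Evaluating the characteristic polynomial of $GK$ at $n_s\alpha_{nn}$ gives

$$w_+w_-=\chi^2f_s/(1-f_s),\tag{7}$$

so both weights are positive. For a superfluid, Eq. (6) has a single term with $w=1$ and $\chi=0$. For a rigid lattice, $\alpha_{uu}\to\infty$, the coupling $\chi$ also vanishes.

## III. Results

We begin with steady rotation. Then $v_n=v$ and $v_s=\varphi/\ell$, and Eq. (3) gives

$$\varphi+\beta\sin\varphi=2\pi\rho_0^2\Omega.$$

This is the usual rf-SQUID relation [1], with the inductance increased by $1/f_s$. For $\beta\le1$ it reproduces Eq. (1). For $\beta>1$ the branch with winding number $s-1$ ends at

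$$2\pi\rho_0^2\Omega=2\pi(s-1)+\arccos(-1/\beta)+\sqrt{\beta^2-1}.\tag{8}$$

For large $\beta$, the static critical speed is therefore $v_J$.

The energy and angular momentum are

$$E=\frac12\int_0^\ell\big(n_sv_s^2+n_nv_n^2+\sigma^TK^{-1}\sigma\big)dx+I_c(1-\cos\varphi),\qquad L=\rho_0\int_0^\ell j\,dx.\tag{9}$$

Minimizing at fixed $L$ yields

$$E(L)=\frac{L^2}{2N\rho_0^2}+\min_\varphi\Big[\frac{n_s(\varphi-2\pi L/N)^2}{2\ell(1-f_s)}+I_c(1-\cos\varphi)\Big].$$

The bracket is strictly convex for $\beta(1-f_s)\le1$. Otherwise it has two global minimizers at $L/N=1/2$, and $E(L)$ has a kink there. This agrees with the sharpening of the energy curves toward the supersolid phase seen in Ref. [13].

We now turn to stirring in real time. For $t<\tau_+$ no sound has returned to the link, and Eq. (6) reads

$$\dot\varphi=2\bar c\,(\Gamma_0v-v_J\sin\varphi),\tag{10}$$

where

$$\bar c=w_+c_++w_-c_-,\qquad \Gamma_0=1+\frac{\chi(c_+-c_-)}{\bar c}=\frac{n\alpha_{nn}-\alpha_{nu}+c_+c_-}{n_s\alpha_{nn}+c_+c_-}.\tag{11}$$

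Equation (10) describes an overdamped junction [14]. After a sudden start at speed $v>v_J/|\Gamma_0|$, the phase changes by $2\pi$ in every time interval $\pi/(\bar c\sqrt{\Gamma_0^2v^2-v_J^2})$. At least

$$\Big\lfloor\frac{\bar c}{\pi c_+}\sqrt{(2\pi\rho_0^2\Omega\,\Gamma_0)^2-\beta^2}\Big\rfloor\tag{12}$$

vortices thus enter before the first echo. This holds for every $\beta$.

For large $\beta$, vortices consequently enter just above $v_J/|\Gamma_0|$. If the small density-strain coupling $\alpha_{nu}$ is neglected, as in Ref. [9], then

$$\Gamma_0=\frac{1+q\sqrt{f_s}}{f_s+q\sqrt{f_s}},\qquad q^2=\frac{\alpha_{uu}}{n\,n_n\alpha_{nn}}.$$

This exceeds one and diverges as $f_s^{-1/2}$. For the illustrative value $q=1/2$, we get $\Gamma_0\approx1.6$, $2.9$, and $4.5$ at $f_s=0.5$, $0.2$, and $0.1$.

To treat an arbitrary protocol, we introduce $\mathcal Z=\sum_\pm w_\pm c_\pm\mathcal T_\pm$. It equals $\bar c$ plus delays of at least $\tau_+$. It therefore has a causal inverse, which is a finite sum of delays on any finite time interval. Equation (6) becomes

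$$\dot\varphi=2\mathcal Z\,(h-v_J\sin\varphi),\qquad h=\mathcal Z^{-1}\sum_\pm(w_\pm\pm\chi)c_\pm\mathcal T_\pm v.\tag{13}$$

Here $n_sh$ is the counterflow that the link would have to carry to keep $\varphi=0$. For $\chi=0$ we have $h=v$.

**Theorem 1.** *Fix the bulk parameters, a final time $t_f/\tau_+$, and a continuous protocol $v/v_J$ as a function of $t/\tau_+$. Let $h_*=\max_{t\le t_f}|h|$.*

*(a) If $h_*<v_J$, then $\varphi\to\arcsin(h/v_J)$ uniformly as $\beta\to\infty$. For large $\beta$, no vortex enters up to $t_f$.*

*(b) If $h_*>v_J$, then $\max_{t\le t_f}|\varphi|\ge\kappa\beta$, with $\kappa>0$ independent of $\beta$. For large $\beta$, the winding number reaches values of order $\beta$.*

*Proof.* Measure time in units of $\tau_+$ and put $\xi=\sin\varphi-h/v_J$. Then $\dot\varphi=-2\beta\mathcal Z_0\xi$, where $\mathcal Z_0=\sum_\pm w_\pm\mathcal T_\pm/\tau_\pm$ and $h/v_J$ do not depend on $\beta$.

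(a) Suppose that $\xi\to0$ uniformly up to time $k\tau_+$. This is trivially true for $k=0$. Up to time $\min\{(k+1)\tau_+,t_f\}$ the delayed terms are then small, and

$$\dot\varphi=2\beta z\,[h/v_J+o(1)-\sin\varphi],\qquad z=\sum_\pm w_\pm/\tau_\pm>0.$$

Choose $\epsilon>0$ with $\arcsin(h_*/v_J)+3\epsilon<\pi/2$, and a smooth function $g$ with $|g-\arcsin(h/v_J)|<\epsilon$. On the curves $\varphi=g\pm2\epsilon$, the right-hand side has sign $\mp$. For large $\beta$ its magnitude exceeds $|\dot g|$. The solution starts between these curves and cannot cross them. Since $\epsilon$ can be arbitrarily small, $\varphi\to\arcsin(h/v_J)$ and $\xi\to0$ on the longer interval. Induction on $k$ proves the claim.

(b) There is an interval $[t_1,t_2]$ on which $h/v_J$ has one sign and modulus at least $1+\epsilon$, for some $\epsilon>0$. There $\xi$ has one sign and $|\xi|\ge\epsilon$. Integrating $2\beta\xi=-\partial_t\mathcal Z_0^{-1}\varphi$ gives

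$$2\beta\epsilon\,(t_2-t_1)\le 2C\max_{t\le t_f}|\varphi|.$$

Here $C$ is the sum of the moduli of the coefficients of $\mathcal Z_0^{-1}$ with delay at most $t_f$. ∎

Theorem 1 gives the threshold for any continuous protocol of finite duration as a finite sum over echoes. For a superfluid it is $\max|v|=v_J$, whatever the protocol.

Let us apply it to the protocol of Ref. [13], in which $v$ rises linearly to $v_{\max}$ over a time $T$ and is then held constant. We define

$$S=\frac{\tau_-+\tau_+}{2},\quad D=\frac{\tau_--\tau_+}{2},\quad \eta=\frac{w_+c_+-w_-c_-}{\bar c},\quad \Lambda=\frac{2\chi c_+c_-}{\bar c^{\,2}},$$

so that $0<D<S$ and $|\eta|<1$. The frequencies $\omega_1<\omega_2<\dots$ of the swaying modes, and their amplitudes $r_k$, are given by

$$\sin\omega_kS=\eta\sin\omega_kD,\qquad r_k=-\frac{2\Lambda\sin\omega_kD}{\omega_k\,(S\cos\omega_kS-\eta D\cos\omega_kD)},\tag{14}$$

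with $\omega_k>0$. We also set $F(t)=t+\sum_kr_k\sin(\omega_kt)/\omega_k$ for $t\ge0$, and $F(t)=0$ for $t<0$.

**Theorem 2.** *For almost every pair $(w_+,c_-/c_+)$, the linear ramp gives $\sup_t|h|=\Gamma(T)\,v_{\max}$, where*

$$\Gamma(T)=\max\Big\{1+\sum_{k\ge1}\Big|r_k\frac{\sin(\omega_kT/2)}{\omega_kT/2}\Big|,\ \max_{t\le T}\frac{|F(t)|}{T}\Big\}.\tag{15}$$

*For the remaining parameters, $\sup_t|h|\le\Gamma(T)\,v_{\max}$. For slow ramps, $\Gamma=1+O(S/T)$. For irrational $D/S$ and $T/S\to0$,*

$$\Gamma(T)=\big[\mathcal C+o(1)\big]\ln\frac ST,\qquad \mathcal C=\frac{4|\Lambda|}{\pi^2}\,\frac{\operatorname{artanh}\eta}{\eta}>0.\tag{16}$$

*Proof.* We first find the response. The Laplace transform of $\mathcal T_\pm$ is $\tanh(p\tau_\pm/2)$, which equals $\sinh pS\mp\sinh pD$ times a factor common to both signs. Equation (13) then gives $\hat h=H\hat v$, with

$$H(p)=\Gamma_0-\Lambda\,\frac{\sinh pD}{\sinh pS-\eta\sinh pD}.\tag{17}$$

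This function is even, and $H(0)=1$.

Put $p=i\omega$. On the lines $\operatorname{Re}\omega=(k+\frac12)\pi/S$ we have $|\sin\omega S|=\cosh(S\operatorname{Im}\omega)\ge|\sin\omega D|$. The inequality $|\sin\omega S|\ge|\sin\omega D|$ also holds for large $|\operatorname{Im}\omega|$. By Rouché's theorem, each strip between neighboring lines contains exactly one zero of the denominator. This zero is simple, and it is real by conjugation symmetry. The same inequality bounds $H$ on a sequence of expanding squares. Summing residues therefore gives

$$\frac{H(p)}{p^2}=\frac1{p^2}+\sum_{k\ge1}\frac{r_k}{p^2+\omega_k^2},$$

which is the transform of $F$.

To bound the amplitudes, write $\gamma=D/S$ and $\theta_k=\omega_kD$. The $k$th root obeys $\omega_kS=k\pi+(-1)^k\arcsin(\eta\sin\theta_k)$. Equivalently,

$$k\pi\gamma=A_\pm(\theta_k),\qquad A_\pm(\theta)=\theta\mp\gamma\arcsin(\eta\sin\theta),$$

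with the upper sign for even $k$. We have $A_\pm'\ge1-\gamma>0$, and Eq. (14) becomes

$$\omega_k|r_k|=\frac{2|\Lambda|}{S}\,\frac{|\sin\theta_k|}{\sqrt{1-\eta^2\sin^2\theta_k}\;A_\pm'(\theta_k)}.\tag{18}$$

In particular $r_k=O(1/k)$, so the series for $F$ converges uniformly.

For the ramp, $h=v_{\max}[F(t)-F(t-T)]/T$. During the ramp this produces the second entry in Eq. (15). For $t\ge T$,

$$\frac{h}{v_{\max}}=1+\sum_kr_k\frac{\sin(\omega_kT/2)}{\omega_kT/2}\cos\omega_k\big(t-\tfrac T2\big).\tag{19}$$

This proves the upper bound and the estimate for slow ramps. Suppose that the $\omega_k$ are linearly independent over the rationals. By Kronecker's theorem, any finite set of the phases in Eq. (19) then comes arbitrarily close to any prescribed values, at arbitrarily late times. The series converges absolutely, so the upper bound is the supremum.

Next we prove this independence for almost all parameters. Genericity arguments of this kind, and the averaging used below, are familiar from quantum graphs [15]. Since the roots are simple, each $\omega_kS$ is real analytic in $(\eta,\gamma)\in(-1,1)\times(0,1)$. At $\eta=0$,

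$$\partial_\eta(\omega_kS)=(-1)^k\sin k\pi\gamma.$$

These functions of $\gamma$ are linearly independent. A nontrivial finite integer combination of the $\omega_kS$ is thus a nonzero analytic function, and it vanishes only on a null set. There are countably many such combinations. The map from $(w_+,c_-/c_+)$ to $(\eta,\gamma)$ is a diffeomorphism, so Eq. (15) follows.

It remains to prove Eq. (16). For each parity of $k$, Eq. (18) is a continuous $2\pi$-periodic function of $k\pi\gamma$. For irrational $\gamma$ these angles are equidistributed modulo $2\pi$, by Weyl's theorem. When we change the averaging variable to $\theta$, the Jacobian cancels $A_\pm'$. The mean of $\omega_k|r_k|$ is therefore

$$\frac{|\Lambda|}{\pi S}\int_0^{2\pi}\frac{|\sin\theta|\,d\theta}{\sqrt{1-\eta^2\sin^2\theta}}=\frac{4|\Lambda|}{\pi S}\,\frac{\operatorname{artanh}\eta}{\eta}.$$

Since $\omega_kS=k\pi+O(1)$, the mean of $k|r_k|$ is $\mathcal C$. Partial summation gives $\sum_{k\le k_0}|r_k|=[\mathcal C+o(1)]\ln k_0$.

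Now take $k_0=S/T$. The factor $\sin(\omega_kT/2)/(\omega_kT/2)$ is $1+O(k^2/k_0^2)$ for $k\le k_0$ and $O(k_0/k)$ beyond. The sum in Eq. (15) thus differs from $\sum_{k\le k_0}|r_k|$ by $O(1)$. The second entry in Eq. (15) equals $|\Gamma_0|$ for $T<\tau_+$, so it stays bounded. ∎

Together, the two theorems give our main result. For almost all bulk parameters, the vortex-entry frequency of a large ring is

$$\boxed{\ \Omega_c(T)=\frac{I_c}{n f_s\,\rho_0\,\Gamma(T)}\ }\tag{20}$$

Below $\Omega_c$, no vortex enters during any fixed hold time once $\beta$ is large. Above $\Omega_c$, there is a finite hold time within which vortices enter for all large $\beta$. Hold times are measured here in units of $\tau_+$.

Slow ramps recover the static value $v_J/\rho_0$. By Eq. (16), however, $\Omega_c\to0$ as $T\to0$. Any fraction of the static critical speed, however small, thus injects vortices if the ramp is abrupt enough and the hold time and $\beta$ are large enough. The restriction to almost all parameters cannot be dropped. For $\eta=0$, Eq. (17) shows that the response to a sudden start takes only the values $\Gamma_0$ and $\Gamma_0-\Lambda$.

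One may ask whether a superfluid also loses its critical speed when the hold time is unlimited. The following bound, valid for all $\beta$ and all times, shows that it does not.

**Theorem 3.** *Let $v$ be Lipschitz continuous with total variation $V$. No vortex ever enters if*

$$V<\frac{v_J}{\pi+2\sqrt{\beta(1-f_s)/f_s}}.\tag{21}$$

*Proof.* Let $P=L/\rho_0=n_s\varphi+n_n\int v_n\,dx$. Equations (2) and (9) give $\dot E=[\sigma\cdot W]_0^\ell+I_c\sin\varphi\,\dot\varphi$. We have $[\sigma_1]_0^\ell=\dot\varphi$ and $[n\sigma_1+\sigma_2]_0^\ell=\dot P$, so Eq. (3) turns this into $\dot E=v\dot P$. Integration by parts yields $E\le2V\max|P|$.

Suppose that $|\varphi|$ reaches $\pi$, and let $E_*\ge2I_c$ be the largest energy up to the first such time. Until then, the Cauchy-Schwarz inequality gives $|P|\le\pi n_s+\sqrt{2n_n\ell E_*}$. Hence

$$1\le2V\Big(\frac{\pi n_s}{E_*}+\sqrt{\frac{2n_n\ell}{E_*}}\Big)\le\frac V{v_J}\Big(\pi+2\sqrt{\beta n_n/n_s}\Big),$$

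which contradicts Eq. (21). ∎

The same proof applies to a superfluid, with $n_n=0$. There, every monotone ramp ending below $v_J/\pi$ is safe forever, at any ring size. In a generic supersolid, the corresponding safe fraction of $v_J$ tends to zero as $\beta\to\infty$. By Eq. (21), it does so no faster than $\beta^{-1/2}$.

Premature entry can be avoided without ramping slowly. We use the idea of input shaping [16], in which the drive is designed to have no weight at the resonances.

**Theorem 4.** *Let $D/S$ be irrational. Consider a continuous protocol whose acceleration has bounded variation, and which equals $v_{\max}>0$ for $t\ge T$. If $T<\tau_++\tau_-$, then $\sup_th>v_{\max}$.*

*Conversely, let the acceleration be $a_0$, $(1-\eta)a_0$, and $a_0$ on the intervals $(0,\tau_+)$, $(\tau_+,\tau_-)$, and $(\tau_-,\tau_++\tau_-)$, respectively. Then $h=v_{\max}$ for $t\ge\tau_++\tau_-$. If $\Gamma_0\ge0$ and $w_-\ge\chi$, then $0\le h\le v_{\max}$ throughout.*

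*Proof.* Put $B(\omega)=\int_0^T\dot v\,e^{-i\omega t}dt$. For $t\ge T$,

$$h=v_{\max}+\sum_kr_k\operatorname{Re}\big[B(\omega_k)e^{i\omega_kt}\big].$$

The series converges absolutely because $B(\omega_k)=O(1/k)$. No $r_k$ vanishes, since $\sin\omega_kD=0$ would imply $\sin\omega_kS=0$ and make $D/S$ rational. Unless all $B(\omega_k)$ vanish, $h$ is therefore a nonconstant almost periodic function with mean $v_{\max}$, and it exceeds that mean.

If they all vanish, consider the entire function $e^{i\omega T/2}B(\omega)$. It is nonzero at the origin and bounded by a constant times $e^{T|\operatorname{Im}\omega|/2}$. It has at least $2SR/\pi-O(1)$ zeros in $|\omega|\le R$. Jensen's formula gives $2SR/\pi\le TR/\pi+O(\ln R)$, so $T\ge2S=\tau_++\tau_-$.

The three-step acceleration has the transform $2a_0e^{-pS}(\sinh pS-\eta\sinh pD)/p$, which cancels the denominator in Eq. (17). On the three intervals, $\dot h/a_0$ then equals $\Gamma_0$, $2c_-(w_--\chi)/\bar c$, and $\Gamma_0$. Afterwards $\dot h=0$, and $h=v_{\max}$ because $H(0)=1$. ∎

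Both sign conditions hold strictly at $\alpha_{nu}=0$, where $c_+^2>n\alpha_{nn}$, and hence also for weak density-strain coupling. By Theorem 1, $\tau_++\tau_-$ is then exactly the shortest ramp time that retains the static threshold.

Finally, we consider what a phase slip does to the crystal. The outgoing waves in Eq. (4), together with $n_n(\Pi_\pm)_{21}=\pm\chi$, show that the link current contributes

$$\partial_xu=\sum_\pm\pm\frac{\chi I_c}{n_nc_\pm}\sin\varphi\Big(t-\frac x{c_\pm}\Big)$$

to the strain at $x>0$. During a complete slip, $\sin\varphi$ sweeps through $[-1,1]$. Each slip therefore sends a fast and a slow strain pulse into the crystal. By Eq. (7), their peak-to-peak amplitudes are

$$\Delta_\pm=\frac{2v_J}{c_\pm}\sqrt{\frac{w_+w_-f_s}{1-f_s}},\tag{22}$$

independent of the stirring speed and the ring size.

At the threshold of Eq. (10) the pulses are Lorentzian, with $1-\sin\varphi=2/[1+(2\bar cv_Jt)^2]$. Integrating the droplet velocity over the fast pulse gives the displacement

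$$|\delta u|=\frac{\pi\hbar}{m\bar c}\sqrt{\frac{w_+w_-f_s}{1-f_s}},\tag{23}$$

which the slow pulse reverses. This displacement does not depend on the link at all.

Melting itself lies outside a linear bulk theory. If droplets merge or split beyond a certain strain, in the spirit of the Lindemann argument of Ref. [13], then Eq. (22) estimates the critical current above which a single slip melts the crystal locally.

## IV. Conclusions and Outlook

In conclusion, we have determined when a rotating tunneling link injects vortices into a large supersolid ring. The estimate in Eq. (1) is the steady-state result for $\beta\le1$. For large $\beta$ it is replaced by Eq. (20), which depends on the link, the elasticity of the crystal, and the ramp time. Unlike a superfluid, a generic supersolid has no critical stirring speed that is safe for all monotone ramps and ring sizes. The same coupling $\chi$ that lowers the threshold also sets the strain radiated by each phase slip.

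These statements are exact for Eqs. (2) and (3). The step from the extended Gross-Pitaevskii equation to this model rests on established hydrodynamics and a scaling argument, and we have not proved it as a limit theorem or tested it numerically. The ring of Ref. [13], with about ten droplets and a moderate link, can be compared with it only qualitatively. In an experiment, dispersion, damping, and the finite lifetime will cut off the logarithm in Eq. (16).

The reduction by $\Gamma_0$ appears within one sound transit and should be the easiest effect to observe. Comparing a fast ramp with the three-step ramp would measure it without knowledge of $I_c$. It would be interesting to extend the analysis to more transparent links, where the crystal can depin before the phase slips.
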